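\documentclass[twocolumn]{revtex4}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bL}{\boldsymbol{L}}
\newcommand{\bom}{\boldsymbol{\omega}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\Ek}{E_{\rm kin}}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}
\begin{document}
\title{\sffamily Closure of the hierarchy of equilibrium states in
rotating self-gravitating systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the entropy maxima of a rotating self-gravitating gas with
hard cores and fixed center of mass, in mean-field theory, for all values
of the energy, the angular momentum and the packing $\Theta$. A maximum
is spherical, axisymmetric, two-fold symmetric with two lobes, or without
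any rotational symmetry about the axis. States with $k\geq 3$ equal lobes
exist as stationary points, but they have at least $2k-4$ unstable
directions. We also prove that axial symmetry is broken for every
$\Theta\leq 0.02$, and that binaries disappear at all energies both under
fast rotation and near close packing.
\end{abstract}

\maketitle

A gas bound by its own gravity is not additive. Its equilibrium states
are inhomogeneous and can have negative specific heat \cite{pad}. When
the gas rotates they can also lose the symmetry of the container, so that
the shape of the system becomes part of the thermodynamic problem. The
mean-field equations then have many solutions, and one needs to know
which shapes can maximize the entropy.

Votyakov \emph{et al.} \cite{prl,epjb} found numerically that a gas with
Lynden-Bell statistics in a spherical box forms symmetric binaries. De
Martino, Votyakov and Gross \cite{dvg}, hereafter DVG, added asymmetric
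binaries and proposed a hierarchy of states labeled by multipole order
parameters $D_{l,m}$. Their hierarchy is open-ended and rests on
solutions computed at the single packing $\Theta=0.02$. They left open
whether these structures survive at dense packing. Ispolatov and
Karttunen \cite{ik} argued that binaries require a fixed center of mass.
Ispolatov \cite{isp} compared two families of configurations at zero
temperature, and rotating fermions were treated numerically in \cite{cr}.
On the rigorous side, binaries and multiple systems have been constructed
in free space when the bodies are far apart \cite{mccann,cdd,js,chen}. We
know of no classification of the entropy maxima.

Our aim is to give such a classification, with no small parameter. The
main result, Theorem~\ref{main}, says that the hierarchy of equilibria
stops at the four levels named by DVG. It rests on two facts about
arbitrary stationary states: their symmetry can be read from the order
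parameters (Theorem~\ref{ops}), and a symmetry of high order forces
instability (Theorem~\ref{index}). We then turn to the dependence on
$\Theta$ (Theorems~\ref{exist} and \ref{dense}) and answer the question
on dense packing.

We first fix the setting, which is that of \cite{epjb,dvg}, in the same
units. The box $V$ is the unit ball, of volume $v=4\pi/3$, and
$0<\Theta<v$. A profile $c$ is \emph{admissible} if it vanishes outside
$V$ and
\begin{equation}\label{adm}
0\leq c\leq 1,\qquad \int c=\Theta,\qquad \int \bx\,c=\boldsymbol{0}.
\end{equation}
Write $Kc(\bx)=\int c(\by)|\bx-\by|^{-1}d\by$. The entropy per particle
at energy $E$ and angular momentum $\bL$ is
\begin{gather}
S[c]=\tfrac32\log\Ek+\sigma[c],\label{S}\\
\sigma[c]=-\frac1\Theta\int_V[c\log c+(1-c)\log(1-c)],\nonumber\\
\Ek=E-\tfrac12\bL^T\mathbb{I}^{-1}\bL-\Phi,\quad
\Phi=-\frac{1}{2\Theta^2}\int c\,Kc,\nonumber
\end{gather}
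where $I_{ab}=\Theta^{-1}\int c\,(|\bx|^2\delta_{ab}-x_ax_b)$. An
\emph{equilibrium} is a global maximum of $S$ among admissible profiles.
A \emph{stationary state} is an admissible profile with $\Ek>0$ that
satisfies, in $V$,
\begin{gather}
c=f(\Psi/\tau),\qquad f(s)=(1+e^{-s})^{-1},\label{key}\\
\Psi=Kc+\tfrac12\Theta|\bom\times\bx|^2+\bnu\cdot\bx-\mu.\nonumber
\end{gather}
Here $\bom=\mathbb{I}^{-1}\bL$, $\tau=\Theta/\beta$ and $\beta=3/(2\Ek)$.
The multiplier $\bnu$ holds the center of mass in place, and the equation
displayed by DVG is the case $\bnu=\boldsymbol 0$. Since (\ref{key})
determines $\bnu$ from $c$, this vector is fixed by every symmetry of $c$
that preserves the rotation axis. We regard $\Psi$ as a function on all
of $\mathbb{R}^3$, where it is $C^1$.

Equilibria exist whenever some admissible profile has $\Ek>0$. Indeed the
set (\ref{adm}) is weakly compact in $L^2$, $\Phi$ and $\mathbb I$ are
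weakly continuous, and $\sigma$ is concave and continuous. An equilibrium
$c$ is stationary. To see this, move from $c$ along the segment towards
any admissible $c'$. By the concavity of $\sigma$, the profile $c'=c$
must maximize
\begin{equation}\label{lin}
\sigma[c']+\frac{\beta}{\Theta^2}\int c'
\left(Kc+\tfrac12\Theta|\bom\times\bx|^2\right).
\end{equation}
The only maximum of this strictly concave functional is $f(\Psi/\tau)$,
with $(\mu,\bnu)$ minimizing the convex and coercive function
$\tau\int_V\log(1+e^{\Psi/\tau})+\mu\Theta$.

We shall twice use unique continuation \cite{jk}: a function
$\chi\in H^2_{\rm loc}(\mathbb R^3)$ with $|\Delta\chi|\leq C|\chi|$ that
vanishes on an open set vanishes everywhere. We also need the following
version of the method of moving planes \cite{gnn,clo}. For a unit vector
$\be$, let $\bx^t$ be the image of $\bx$ in the plane $\bx\cdot\be=t$.

\begin{lemma}\label{planes}
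Let $p$ vanish outside $V$ and solve $p=f((Kp+q)/\tau)$ in $V$, with $q$
continuous and $\int p\,\bx\cdot\be=0$. Suppose that $q(\bx)\leq
q(\bx^t)$ whenever $\bx\in V$ and $\bx\cdot\be>t\geq0$. Then $p$ and $q$
are symmetric about the plane $\bx\cdot\be=0$.
\end{lemma}

\pf On the half-space $H_t=\{\bx\cdot\be>t\}$ put
$d_t(\bx)=p(\bx)-p(\bx^t)$. Then
\begin{equation}\label{green}
Kp(\bx)-Kp(\bx^t)=\int_{H_t}G_t(\bx,\by)\,d_t(\by)\,d\by,
\end{equation}
where $G_t=|\bx-\by|^{-1}-|\bx^t-\by|^{-1}>0$. The set $A_t\subset H_t$
where $d_t>0$ lies in $V$, and so does its image. Since $0<f'\leq 1/4$,
\[
\sup_{A_t}d_t\leq\frac1{4\tau}\sup K(1_{A_t}d_t)
\leq \frac C\tau|A_t|^{2/3}\sup_{A_t}d_t .
\]
Hence $A_t$ is either empty or has a volume above a fixed positive
number. In particular it is empty for $t$ near $1$.

Suppose that $A_t$ is empty for some $t\in(0,1)$. We have $d_t<0$ at the
points of $H_t\setminus V$ whose image lies in $V$, so (\ref{green})
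gives $d_t<0$ throughout $V\cap H_t$. By continuity $A_{t'}$ has small
volume for $t'$ near $t$, and is therefore empty. Emptiness is also
preserved under limits in $t$. It follows that $d_0\leq0$. Finally
$\int_{H_0}d_0\,\bx\cdot\be=\int p\,\bx\cdot\be=0$ forces $d_0=0$, and
the equation then gives the symmetry of $q$. \epf

Apply the lemma to $p=c$ with $\be$ parallel to $\bom$, oriented so that
$\bnu\cdot\be\leq0$. It shows that every admissible solution of
(\ref{key}) is symmetric about its equatorial plane, as in Lichtenstein's
theorem for free fluids \cite{lich}. Consequently $\bnu\cdot\bom=0$, and
$\bL$ is parallel to $\bom$. If $\bom=\boldsymbol0$ every direction can
be used, and $c$ is spherical.

From now on $\bL$ lies along the $3$-axis and $(r,\phi,x_3)$ are
cylindrical coordinates. A state is \emph{$k$-fold symmetric} if it is
invariant under $\phi\to\phi+2\pi/k$. A \emph{mirror} is a plane of
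symmetry that contains the axis. The order parameters of DVG are
\begin{equation}
D_{l,m}=\left|\int c(\bx)\,|\bx|^l\,Y_{lm}\,d\bx\right|,
\end{equation}
with real harmonics, those with $m<0$ being odd in $\phi$. The equatorial
symmetry makes $D_{l,m}$ vanish whenever $l+m$ is odd. The remaining
$D_{l,m}$ describe only the field outside the box, which for an arbitrary
profile says little about the interior. For stationary states the
situation is different.

\begin{theorem}\label{ops}
A stationary state is $k$-fold symmetric, $k\geq2$, if and only if
$\bnu=\boldsymbol0$ and $D_{l,m}=0$ for all $m$ not divisible by $k$. It
is axisymmetric if and only if $\bnu=\boldsymbol0$ and $D_{l,m}=0$ for
all $m\neq0$. It has the mirror $x_2=0$ if and only if $\nu_2=0$ and
$D_{l,m}=0$ for all $m<0$.
\end{theorem}

\pf The conditions are clearly necessary. Assume them, and let $\Gamma$
be the rotation or reflection in question. Since $\Gamma\bnu=\bnu$, the
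function $d=\Psi-\Psi\circ\Gamma$ equals $K(c-c\circ\Gamma)$. Its
multipole expansion shows that it vanishes outside $V$. By (\ref{key}),
$|\Delta d|=4\pi|c-c\circ\Gamma|\leq(\pi/\tau)|d|$ everywhere. Unique
continuation gives $d=0$. \epf

We come to stability. The \emph{index} of a stationary state is the
largest dimension of a space of bounded perturbations, preserving the
mass and the center of mass, on which the second variation of $S$ at
fixed $E$ and $\bL$ is positive definite. Equilibria and metastable
states have index zero. Put $\kappa=f'(\Psi/\tau)/\tau$ in $V$ and
$\kappa=0$ outside. Consider perturbations $g$ that are even in $x_3$ and
satisfy
\begin{equation}\label{con}
\int gF=0\quad\text{for }F=1,\ r^2,\ Kc,\ x_1,\ x_2 .
\end{equation}
Along $c+sg$ the rotational energy is constant and $\Phi$ has no term
linear in $s$. Therefore
\begin{equation}\label{Q}
\left.\frac{d^2S}{ds^2}\right|_{0}=-\frac{\beta}{\Theta^2}Q(g),\quad
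Q(g)=\int_V\frac{g^2}{\kappa}-\int g\,Kg .
\end{equation}

Take $g=\kappa\chi$, where $\chi$ is continuous, decays at infinity and
has a finite Dirichlet integral. Using $-\Delta Kg=4\pi g$ one finds
\begin{gather}
4\pi Q(\kappa\chi)=B(\chi)-\int|\nabla(\chi-K(\kappa\chi))|^2,
\label{QB}\\
B(\chi)=\int\left(|\nabla\chi|^2-4\pi\kappa\chi^2\right).\nonumber
\end{gather}
Thus $Q(\kappa\chi)<0$ if $B(\chi)<0$. The same conclusion holds if
\begin{equation}\label{crit}
B(\chi)=0,\quad \chi\not\equiv0,\quad\chi=0\text{ on an open set}.
\end{equation}
Otherwise (\ref{QB}) would give $-\Delta\chi=4\pi\kappa\chi$ in
$\mathbb R^3$, against unique continuation.

Functions with the property (\ref{crit}) come from the azimuthal
derivative $u=\partial_\phi\Psi$. Its nodal domains are a standard source
of index bounds for elliptic equations \cite{ap} and minimal surfaces
\cite{ks}. The point here is to meet the five constraints (\ref{con}). We
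have $\partial_\phi c=\kappa u$, with no boundary term because rotations
preserve $V$. Hence
\begin{equation}\label{u}
u=K(\kappa u)+\partial_\phi(\bnu\cdot\bx),\qquad -\Delta u=4\pi\kappa u .
\end{equation}
Let $N$ be an open set with $u=0$ on its boundary. If $N$ is bounded, or
if $\bnu=\boldsymbol0$, then $u1_N$ decays and has a finite Dirichlet
integral. Testing (\ref{u}) with it gives $B(u1_N)=0$. The form $B$ then
vanishes on all linear combinations of such functions with disjoint $N$.

\begin{theorem}\label{index}
Let $c$ be a stationary state with the mirror $x_2=0$ that is not
axisymmetric.

(a) If $c$ is $k$-fold symmetric, $k\geq2$, its index is at least $2k-4$.

(b) Let $n$ be the number of connected components of $\{u\neq0\}$ in the
quarter-space $x_2>0$, $x_3\geq0$. Then $n\geq2$ and the index is at
least $n-2$.
\end{theorem}

\pf (a) Here $\bnu=\boldsymbol0$. The $k$ mirrors cut space into $2k$
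congruent sectors $N_j=\{j\pi/k<\phi<(j+1)\pi/k\}$. The function
$u\not\equiv0$ is odd under each mirror, so it vanishes on the faces of
the sectors. Every nonzero combination
\[
\chi=\sum_{j=1}^{2k-1}a_j\,u1_{N_j}
\]
vanishes on $N_0$ and satisfies (\ref{crit}). For $F=1,r^2,Kc$ the
integral $\int_{N_j}\kappa uF$ equals $(-1)^j\int_{N_0}\kappa uF$. These
three constraints are therefore all met under the single condition
$\sum_j(-1)^ja_j=0$. The center of mass costs two more conditions. There
remain at least $2k-4$ dimensions on which $Q<0$.

(b) Integration by parts gives $\int\kappa u\,x_2=-\int c\,x_1=0$. Since
$\kappa u\not\equiv0$, the function $u$ takes both signs in the
quarter-space, so $n\geq2$. Now $u=K(\kappa u)-\nu_1x_2$, and the first
term is $O(x_2|\bx|^{-3})$ at infinity because $\kappa u$ is odd in
$x_2$. If $\nu_1\neq0$, exactly one component is thus unbounded, and we
discard it. If $\nu_1=0$ we discard any one component. Extend the other
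$n-1$ by reflection in $x_2$ and $x_3$. The corresponding functions
$u1_N$ span a space whose nonzero elements satisfy (\ref{crit}) and are
odd in $x_2$. Of the constraints (\ref{con}) only $F=x_2$ has to be
imposed, which leaves $n-2$ dimensions. \epf

For Boltzmann particles \cite{npb}, where $f(s)=e^s$ and only local
maxima exist, the preceding proofs apply to bounded solutions. In that
case \emph{part (a) holds without assuming a mirror}, by a convexity
argument of the type used in \cite{pw}. Let $R_\theta$ be the reflection
$\phi\to2\theta-\phi$, and let
$\Sigma_\theta=\{\theta<\phi<\theta+\pi/k\}$. If $c$ is $k$-fold
symmetric and has no mirror, $d_\theta=\Psi-\Psi\circ R_\theta$ is
nonzero. It has period $\pi/k$ in $\theta$ and vanishes on the faces of
$\Sigma_\theta$. It solves $-\Delta d_\theta=4\pi\bar\kappa d_\theta$,
where $\bar\kappa$ is the logarithmic mean of $\kappa$ and $\kappa\circ
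R_\theta$. This mean is below the arithmetic one, so
$P(\theta)=B(d_\theta1_{\Sigma_\theta})$ obeys
\[
P(\theta)+P(\theta-\tfrac\pi k)=4\pi\!\int_{\Sigma_\theta}\!
(2\bar\kappa-\kappa-\kappa\circ R_\theta)\,d_\theta^2<0 .
\]
Since $P$ is continuous with period $2\pi/k$, the two terms on the left
are equal for some $\theta$, and then both are negative. For this
$\theta$, $B$ is negative definite on the span of the $2k$ restrictions
of $d_\theta$ to the sectors. To meet (\ref{con}), we let the
coefficients sum to zero separately on the even and on the odd sectors,
and we fix the center of mass. This leaves $2k-4$ dimensions.

We return to hard cores. For equilibria no assumption about mirrors is
needed to exclude $k\geq3$.

\begin{theorem}\label{main}
For all $\Theta$, $E$ and $L$, every equilibrium belongs to exactly one
of the following classes.

(i) It is spherical. This happens if and only if $L=0$, and also if and
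only if $D_{2,0}=0$.

(ii) It is axisymmetric and oblate, $I_{33}>I_{11}=I_{22}$.

(iii) It is two-fold symmetric with two lobes. After a rotation about the
axis, $c$ is even in $x_1$, $x_2$ and $x_3$, it has $D_{2,2}\neq0$, and
$\partial_\phi c<0$ in $V$ for $0<\phi<\pi/2$.

(iv) It is invariant under no nontrivial rotation about the axis. This
happens if and only if $\bnu\neq\boldsymbol0$ or $D_{l,m}\neq0$ for some
odd $l\geq3$. If it has a mirror, then $n=2$, as in class (iii).
\end{theorem}

\pf Let $L\neq0$. All rotated copies of $c$ are admissible and have the
same $\Phi$ and $\sigma$. Hence $I_{33}$ is the largest eigenvalue of
$\mathbb I$. Now $D_{2,0}$ is proportional to $2I_{33}-I_{11}-I_{22}$. If
it vanished, $\mathbb I$ would be isotropic, and $c$ would be an
equilibrium for every direction of $\bL$. Subtracting the equations
(\ref{key}) for the $3$-axis and the $2$-axis, we would find that
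$x_2^2-x_3^2$ is affine, which is false. Since $L=0$ gives a spherical
state, this proves the assertions in (i) and (ii).

The rotations about the axis that preserve $c$ form a closed group. It is
the whole circle, the trivial group, or cyclic of order $k\geq2$.
Consider the last case. We use two-point rearrangement \cite{bt,bs} in
all sectors at once, so that the center of mass does not move. (Angular
monotonicity in sectors is known for planar elliptic equations
\cite{glad}.) Fix $\theta$ and put $c_\pm=(c\pm c\circ R_\theta)/2$. Then
$c_+$ is even and $c_-$ is odd under each reflection
$R_{\theta+j\pi/k}$. Consequently
\begin{equation}\label{split}
\int c\,Kc=\int c_+Kc_++2k\iint_{\Sigma_\theta\times\Sigma_\theta}
G\,c_-\,c_- .
\end{equation}
Here $G$ is the alternating sum of $|\bx-\by|^{-1}$ over the $2k$ images
of $\by$. It is the Dirichlet Green function of the wedge
$\Sigma_\theta$, and is positive by the maximum principle.

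Replace $c_-$ by $|c_-|$ in $\Sigma_\theta$ and extend it oddly to the
other sectors. This only exchanges values of $c$ between points with the
same $r$ and $x_3$. The new profile is $k$-fold symmetric and even in
$x_3$. It is thus admissible, with the same $\sigma$ and the same
rotational energy. By (\ref{split}) it has a strictly larger entropy,
unless $c_-$ has one sign in $\Sigma_\theta$. So $c_-$ has one sign there
for every $\theta$.

To find this sign, put $Z=\int c\,(x_1+ix_2)^k$ and note that
\[
\mathrm{Im}\,(e^{-ik\theta}Z)=2k\int_{\Sigma_\theta}c_-\,r^k
\sin k(\phi-\theta).
\]
The sine is positive in $\Sigma_\theta$. Hence $R_\theta$ is a symmetry
whenever the left side vanishes. As $c$ is not axisymmetric, $Z\neq0$,
and we rotate so that $Z>0$. Then $x_2=0$ is a mirror. For
$0<\theta<\pi/k$ we get $c_-\leq0$ in $\Sigma_\theta$, that is
$\partial_\phi c\leq0$ at $\phi=\theta$. The inequality is strict,
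because $u=\int_{\Sigma_0}G\kappa u$ in $\Sigma_0$ by (\ref{u}).

Theorem~\ref{index}(a) now applies. The index is zero, so $k=2$. This is
class (iii), with $D_{2,2}$ proportional to $Z$. The assertions in (iv)
follow from Theorem~\ref{ops} with $k=2$ and from
Theorem~\ref{index}(b). \epf

The symmetric and asymmetric binaries of DVG have the symmetries of
classes (iii) and (iv). The classes describe the angular structure only:
a bar, for example, also has two lobes. On the other hand, no triple of
equal clusters and no core with a regular ring of three or more
satellites is ever an equilibrium.

The proof also shows the role of the center of mass. If it is left free,
$\bnu=\boldsymbol0$, and the equatorial symmetry follows by moving the
plane from both sides. The rearrangement is now allowed with $k=1$. Every
entropy maximum is then axisymmetric or has a single lobe. This proves,
within mean-field theory, the claim of \cite{ik} that binaries are not
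equilibria of the unconstrained system.

We show next that axial symmetry is really broken, and that the levels
excluded by Theorem~\ref{main} do occur among the solutions of
(\ref{key}).

\begin{theorem}\label{exist}
Let $k\geq2$ and let $\Theta$ be small enough. There are values of $E$
and $L$ at which no equilibrium is axisymmetric, and at which there is a
stationary state with $\bnu=\boldsymbol0$, a mirror, and rotational
symmetry of order exactly $k$. For $k=2$ this holds for every
$\Theta\leq0.02$.
\end{theorem}

\pf Write $\Theta=va^3$, with $a\leq0.17$. Let $c$ be admissible and
axisymmetric, and let $M(s)$ be the fraction of its mass within distance
$s$ of $\bx$. The potential $U=Kc/\Theta$ equals $\int_0^\infty
M(s)s^{-2}ds$. Since $M\leq\min(1,s^3/a^3)$, we have $U\leq3/(2a)$. For
$s\leq r$ axial symmetry also gives $M\leq\pi^{-1}\arcsin(s/r)\leq
s/(2r)$. Splitting the integral at $s=(a^3/2r)^{1/2}$ and at $s=r$, we
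obtain
\[
U\leq\frac{5+\log(2r^3/a^3)}{4r}\qquad(a\leq r\leq1).
\]
The right side is convex in $r^2$ on this range, and is below $3/(2a)$ at
$r=a$. Therefore $aU\leq y+\gamma(1-r^2)$ in all of $V$, where
\[
y=\frac a4\left(5+\log\frac2{a^3}\right),\qquad
\gamma=\frac{3/2-y}{1-a^2}>0 .
\]
Integration gives $-2a\Phi\leq y+\gamma(1-I_{33})$.

Put $b=ak^{-1/3}$ and $J=(1-b)^2$, and choose $L^2=\gamma J^2/a$. Since
$J^2/I_{33}+I_{33}\geq2J$, every axisymmetric profile has
\begin{equation}\label{axi}
2a(E-\Ek)\geq\gamma(2J-1)-y .
\end{equation}
Compare this with $k$ filled balls of radius $b$, with centers equally
spaced on the equatorial circle of radius $1-b$. They are disjoint if $a$
is small, and for $k=2$ if $a\leq0.17$. They have $I_{33}\geq J$ and
$-\Phi\geq\frac35k^{-2/3}/a$, so that
\begin{equation}\label{balls}
2a(E-\Ek)\leq\gamma J-\tfrac65k^{-2/3}.
\end{equation}
The right side of (\ref{balls}) is smaller than that of (\ref{axi}) if
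\begin{equation}\label{win}
y+(\tfrac32-y)z<\tfrac65k^{-2/3},\qquad z=\frac{2b-b^2}{1-a^2}.
\end{equation}
This holds for small $a$, as $y$ and $z$ tend to zero. For $k=2$ and
$a\leq0.17$, which covers $\Theta\leq0.02$, both increase with $a$, and
$y<0.47$, $z<0.26$. The left side of (\ref{win}) is then below $0.74$ and
the right side is above $0.75$.

Take $2aE$ between the two bounds. Then the balls have $\Ek>0$, while no
axisymmetric profile does. So equilibria exist and none is axisymmetric.
Now maximize $S$ among the admissible profiles that are $k$-fold
symmetric and even in $x_3$. The maximizer is stationary, because the
unique maximum of (\ref{lin}) inherits these symmetries. The
rearrangement used above stays in this class. It gives a mirror and
$Z\neq0$, and the latter excludes a symmetry of higher order. \epf

At $\Theta=0.02$ and $k=2$, for instance, the formulas give $L\simeq1.89$
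and an energy window that contains $0.14\leq E\leq0.20$. For $k\geq3$ the
states of Theorem~\ref{exist} are saddles of index at least $2k-4$.

It remains to see where binaries cease to exist. Here it is natural to
look at the holes, of density $h=1_V-c$. The same passage to the
complement yields the radial symmetry of rapidly rotating planar vortex
patches \cite{gpsy,wz}, and it suggests part (a) below.

\begin{theorem}\label{dense}
(a) For any $\Theta$ and $E$, a stationary state with $\Theta\omega^2\geq
v$ is axisymmetric. In particular all stationary states are axisymmetric
if $L^2\geq v/\Theta$.

(b) Let $\Theta\geq(1-10^{-4})v$. Then all stationary states are
axisymmetric, for all $E$ and $L$. If such a state has
$\Theta\omega^2\leq v$, as is always the case for $L\leq0.39$, it is the
unique equilibrium at its $E$ and $\bL$. Moreover, the equilibrium
entropy then obeys
\begin{multline}\label{tangent}
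S(E',\bL')\leq S(E,\bL)+\beta(E'-E)\\-\beta\,\bom\cdot(\bL'-\bL)
\end{multline}
for all $E'$ and $\bL'$.
\end{theorem}

\pf Inside the box $K1_V=v+\frac v2(1-|\bx|^2)$. With $\mu'=\mu-v$,
Eq.~(\ref{key}) becomes
\begin{gather}
h=f(-\Psi/\tau),\qquad\Psi=Y-Kh+\bnu\cdot\bx-\mu',\label{holes}\\
Y=\tfrac v2(1-x_3^2)+\tfrac12(\Theta\omega^2-v)\,r^2 .\nonumber
\end{gather}
The holes also have their center of mass at the origin.

(a) If $\Theta\omega^2\geq v$, Lemma~\ref{planes} applies to $p=h$ and
$q=\mu'-Y-\bnu\cdot\bx$, for every horizontal $\be$ with
$\bnu\cdot\be\geq0$. So every plane through the axis is a mirror. The
second claim follows from $\omega=L/I_{33}\geq L$.

(b) Let $\Theta\omega^2\leq v$. We prove that (\ref{key}) has at most one
admissible solution for given $\beta$ and $\bom$. The estimates must not
depend on the temperature, although $\kappa$ is not bounded as
$\tau\to0$. They rest on the identity $2Y-\bx\cdot\nabla Y=v$, from which
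$\omega$ has dropped out. It gives
\begin{multline}\label{A}
A:=2\Psi-\bx\cdot\nabla\Psi\\
=v-2\mu'-2Kh+\bx\cdot\nabla Kh+\bnu\cdot\bx .
\end{multline}

We first bound $A$ from below. We have $0\leq h\leq1$ and $\int h\leq
v\ell^3$ with $\ell^3=10^{-4}$. Under these conditions the integral of
$h$ against a kernel is largest when $h$ fills a superlevel set of the
kernel \cite{ll}. For the potential this set is a ball of radius $\ell$,
so
\[
2Kh\leq3v\ell^2<0.0065\,v .
\]
For a component of the field it is the body $s\leq
s_0\sqrt{\cos\vartheta}$, in polar coordinates $(s,\vartheta)$ centered
at $\bx$. This body has volume $4\pi s_0^3/15$ and produces the field
$4\pi s_0/5$. Hence
\[
|\nabla Kh|\leq\delta:=\tfrac35\,5^{1/3}v\ell<0.0477\,v .
\]
Next, $|\bnu|\leq\delta$. Otherwise $\Psi$ would be larger at every point
with $\bnu\cdot\bx>0$ than at its image in the vertical plane
$\bnu\cdot\bx=0$, and the center of mass would be displaced.

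Finally, $\mu'<\epsilon v$ with $\epsilon=0.0165$. Indeed $\Psi\leq
v(1-|x_3|)+\bnu\cdot\bx-\mu'$. If $\mu'\geq\epsilon v$, then $h\geq1/2$
on at least half of each polar cap of height $\epsilon$. This gives $\int
h\geq\frac\pi2\epsilon^2(1-\epsilon/3)>v\ell^3$, a contradiction.
Inserting the four bounds in (\ref{A}), we get
\begin{equation}\label{Alow}
A\geq0.865\,v\quad\text{in }V .
\end{equation}

Now let $c_0$ and $c_1$ be two admissible solutions with the same $\beta$
and $\bom$. Put $g=c_1-c_0$, $\chi=Kg$ and
\[
X=\int|\nabla\chi|^2=4\pi\int g\chi .
\]
Since $g$ has no monopole and no dipole, the trace of $\chi$ on the wall
contains only harmonics with $l\geq2$. The harmonic extension of $Y_{lm}$
to both sides of the wall has Dirichlet integral $2l+1$. Therefore
$\oint\chi^2\leq X/5$. The sharp Sobolev inequality \cite{ll} gives
$\|\chi\|_6^2\leq X/[3(\pi/2)^{4/3}]\leq X/5.47$.

For $0\leq t\leq1$ let $\Psi_t=(1-t)\Psi_0+t\Psi_1$, and define $h_t$,
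$\kappa_t$ and $A_t$ from $\Psi_t$. The bound (\ref{Alow}) holds for
$A_t$ by linearity. Also $h_t\leq h_0+h_1$, so $(\int
h_t)^{1/3}<0.0943$. We have
\begin{gather*}
\kappa_tA_t=\bx\cdot\nabla h_t+2\kappa_t\Psi_t,\\
\kappa_t\Psi_t=h_t(1-h_t)\log\frac{1-h_t}{h_t}\leq\frac3e\,h_t^{2/3}.
\end{gather*}
Multiply by $\chi^2$, integrate by parts over $V$ and drop the negative
term $-3\int h_t\chi^2$. With H\"older's inequality this yields
\begin{align*}
\int\kappa_tA_t\chi^2&\leq\oint\chi^2+2\int h_t|\chi||\nabla\chi|
+\frac6e\int h_t^{2/3}\chi^2\\
&\leq\left[\frac15+\frac{2\cdot0.0943}{\sqrt{5.47}}
+\frac{6\cdot0.0943^2}{5.47\,e}\right]X .
\end{align*}
The bracket is less than $0.285$. By (\ref{Alow}), the average
$\bar\kappa=\int_0^1\kappa_t\,dt$ therefore satisfies
\begin{equation}\label{gap}
4\pi\int\bar\kappa\chi^2\leq0.99\,X .
\end{equation}

On the other hand $g=\bar\kappa(\Psi_1-\Psi_0)$, and $\Psi_1-\Psi_0$
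differs from $\chi$ by an affine function. Hence $\int_V
g^2/\bar\kappa=\int g\chi$, and the Cauchy--Schwarz inequality gives
$X\leq4\pi\int\bar\kappa\chi^2$. Together with (\ref{gap}) this forces
$X=0$, which proves uniqueness. A solution then coincides with its copies
rotated about the axis, so it is axisymmetric. Part (a) covers the
remaining values of $\omega$. Moreover $\Theta I_{33}\geq
v(\frac25-10^{-4})$, so $L\leq0.39$ implies $\omega<1$ and
$\Theta\omega^2<v$.

To finish, let $c$ be a stationary state with $\Theta\omega^2\leq v$, and
consider
\[
\mathcal F[c']=\sigma[c']-\beta\Phi[c']
+\tfrac12\beta\,\bom^T\mathbb I[c']\bom .
\]
This functional has an admissible maximum. By the argument used for
(\ref{lin}), any maximum solves (\ref{key}) with the given $\beta$ and
$\bom$, so it is $c$. For any other data $c'$, $E'$, $\bL'$ we have
\begin{gather*}
\tfrac32\log\Ek'\leq\tfrac32\log\Ek+\beta(\Ek'-\Ek),\\
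\tfrac12\bL'^T\mathbb I'^{-1}\bL'\geq\bom\cdot\bL'
-\tfrac12\bom^T\mathbb I'\bom ,
\end{gather*}
with equality for $c$, $E$, $\bL$. The entropy of $c'$ therefore exceeds
that of $c$ by at most
\[
\beta(E'-E)-\beta\,\bom\cdot(\bL'-\bL)+\mathcal F[c']-\mathcal F[c].
\]
Taking $E'=E$ and $\bL'=\bL$ shows that $c$ is the unique equilibrium,
and (\ref{tangent}) follows. \epf

Inequality (\ref{tangent}) says that the entropy surface has a supporting
plane at $(E,\bL)$. Near close packing and for $L\leq0.39$, there is thus
a single stationary state at each energy, and $S$ is concave in $E$.
Phase coexistence and negative specific heat have disappeared together
with the binaries.

In conclusion, the hierarchy of DVG closes for equilibria at every
energy, angular momentum and packing. Once axial symmetry is broken, the
only rotation about the axis that can survive is the half-turn, and its
presence is decided by $\bnu$ and the odd order parameters. Axial
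symmetry is broken for all $\Theta\leq0.02$, and it is restored by fast
rotation or by dense packing. Three questions remain open. First, we have
not shown that equilibria of class (iv), or metastable states with hard
cores, always have a mirror. Second, our arguments do not locate the
boundary between classes (iii) and (iv), for which the evidence in
\cite{dvg} is numerical. Third, our bounds on the largest packing that
allows binaries are far apart, and we do not expect either to be sharp.

\end{document}
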